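\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RH}{R_{\mathrm{HYB}}}
\newcommand{\RU}{R_{\mathrm{UB}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{The Capacity of the MIMO Downlink with an Out-of-Band Relay to Within 0.22 Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a MIMO downlink in which one user relays for another over an out-of-band link. For single-antenna users, Karakus and Diggavi showed that compress-and-forward is within $2$ bits/s/Hz of capacity, and later work lowered this to $1$ bit/s/Hz. We show that a hybrid of decoding and compression is within $0.22$ bits/s/Hz. With $M$ antennas at the base station, $N_1$ at the destination and $N_2$ at the relay, the gap is less than $0.22\min(M,N_1,N_2)$ bits/s/Hz for every channel. No such result can be proved from the cut-set bound, and we derive a stronger upper bound for vector channels. We also show that the gap cannot be reduced to zero: a scheme based on short inner codes beats the hybrid scheme, whose worst-case gap is therefore of order exactly $\min(M,N_1,N_2)$.
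\end{abstract}

\section{Introduction}\label{sec:intro}
A user at the edge of a cell can be helped by a neighbor that overhears the downlink and reaches it over a device-to-device (D2D) link in another band. Karakus and Diggavi \cite{KD} built a cellular architecture on this form of cooperation. Its physical layer rests on their Theorem~1, which states that compress-and-forward relaying between two single-antenna users is within $2$ bits/s/Hz of capacity for every channel. The best gap we know of in later work is $1$ bit/s/Hz \cite{JK,AY}. Both figures are large at the cell edge, where the entire rate may be of the same size. In this paper, we lower the gap to less than $0.22$ bits/s/Hz, and we allow the users any number of antennas.

The main obstacle is the converse. The earlier gaps are measured from the cut-set bound, which can itself exceed the capacity by more than $0.41$ bits/s/Hz. We therefore need a stronger upper bound for vector channels, and a way to compare it with an achievable rate when the channel matrices have no common eigenbasis.

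Our contributions are the following.
\begin{itemize}
\item We prove that hybrid decode-and-compress relaying with Gaussian codebooks is within $\kappa\min(M,N_1,N_2)$ of capacity, where $\kappa\approx0.2135$ bits/s/Hz is explicit (Section~\ref{sec:strategy}).
\item We derive a log-determinant upper bound on capacity that strengthens the cut-set bound (Section~\ref{sec:upper}). It can be turned into an achievable rate one relay dimension at a time, at a cost of at most $\kappa$ per dimension (Section~\ref{sec:outline}).
\item We disprove the strongest form of our result, namely that the hybrid scheme achieves capacity (Section~\ref{sec:short}). For two equally strong users, the capacity initially grows by one bit per bit of D2D capacity, while the hybrid rate grows by at most half a bit.
\end{itemize}
We do not determine the exact capacity, or the smallest constant that can replace $\kappa$.

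{\noindent\bf Related work:} Earlier work falls into three groups: {\sf (i)} constant-gap results; {\sf (ii)} bounds below the cut-set bound; {\sf (iii)} relaying schemes.

A gap of one bit for the scalar Gaussian relay channel appears in \cite{CCL}. With multiple antennas, a gap of $\min(M,N_2)$ bits was obtained by Jin and Kim \cite{JK} with partial decode-and-forward, and by Ayoughi and Yu \cite{AY} with compress-and-forward. These results also cover in-band relays and correlated noises, respectively, which we do not treat.

For the scalar version of our channel, Wu and \"Ozg\"ur \cite{WO} showed that the cut-set bound is loose, and Wu, Barnes and \"Ozg\"ur \cite{WBO} gave a stronger bound. Bai, Wu and \"Ozg\"ur \cite{BWO} reproved it by optimal transport. El Gamal, Gohari and Nair \cite{EGN} recovered it from a single-letter bound for general channels; see \cite{GLL} for a recent two-relay version. Our converse is a matrix extension of the coupling argument of \cite{BWO}, combined with Sato's correlated-noise argument \cite{Sato} and channel enhancement \cite{WSS}. The resulting expression is the one obtained by inserting Gaussian auxiliaries into \cite[Proposition~1]{EGN}. We prove directly that it is an upper bound, and claim no improvement of the converse in the scalar case.

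The hybrid scheme is due to Cover and El Gamal \cite[Theorem~7]{CEG}, and a related combination of decoding and compression across blocks is studied in \cite{MHU}. Linear relaying is known to beat compress-and-forward on some in-band Gaussian channels \cite{EMZ}. Our scheme in Section~\ref{sec:short} instead exploits channel dispersion \cite{PPV}, and gives a gain at every SNR. A recently proposed formula for the capacity of the general relay channel \cite{Pon} has met a counterexample \cite{Shiu}.

{\noindent\bf Paper outline:} Section~\ref{sec:model} gives the model. Section~\ref{sec:phy} presents the scheme, the upper bound and the gap between them. Section~\ref{sec:short} shows that a gap is unavoidable for this scheme. The appendices contain the remaining proofs.

\section{Model and Problem Formulation}\label{sec:model}
A base station with $M$ antennas sends a message to user $1$, with user $2$ as a relay. User $i$ has $N_i$ antennas and receives
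\begin{align*}
\mb y_i=\mb H_i\mb x+\mb z_i,\qquad i=1,2,
\end{align*}
where $\mb z_i\sim\mathcal{CN}(\mb 0,\mb I)$ are independent across users and time. The matrices $\mb H_i$ are fixed and known, and the average input power is at most $1$. User $2$ reaches user $1$ over a separate memoryless link of capacity $\bar R\ge0$, which may be noisy. We write $\bar C=\bar C(\bar R)$ for the capacity, and set
\begin{align*}
n:=\min(M,N_1,N_2).
\end{align*}
The model of \cite[Theorem~1]{KD} is the case $N_1=N_2=1$, in which $n=1$.

Logarithms are natural, and rates are in nats unless stated otherwise. We write $|\mb A|$ for the determinant and $H_b$ for the binary entropy function. Throughout, $\mb Q$ ranges over input covariances ($\mb Q\succeq\mb 0$, $\mathrm{tr}\,\mb Q\le1$), and $\mb B$ over $N_2\times N_2$ matrices with $\mb 0\prec\mb B\preceq\mb I$. Given $\mb Q$, define
\begin{align*}
\mb F_i:=\mb H_i\mb Q^{1/2},\qquad \mb S_i:=\mb I+\mb F_i^*\mb F_i .
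\end{align*}
In particular, $\bar C(0)=\max_{\mb Q}\log|\mb S_1|$.

\section{Downlink Physical Layer: Achievable Rates and Upper Bound}\label{sec:phy}
\subsection{Cooperation Strategy}\label{sec:strategy}
Fix $\mb Q$, $\mb B$ and an $M\times M$ matrix $\mb P\succeq\mb 0$. The base station sends $\mb x=\mb Q^{1/2}(\mb u+\mb v)$, where $\mb u$ and $\mb v$ are independent Gaussian layers with covariances $\mb I-(\mb I+\mb P)^{-1}$ and $(\mb I+\mb P)^{-1}$. The relay decodes $\mb u$ and forwards a bin index for it. It also quantizes its output to
\begin{align*}
\hat{\mb y}_2=(\mb I-\mb B)^{1/2}\mb y_2+\mb B^{1/2}\mb q,\qquad \mb q\sim\mathcal{CN}(\mb 0,\mb I),
\end{align*}
and forwards $\hat{\mb y}_2$ by Wyner--Ziv coding. The destination decodes $\mb u$, then $\hat{\mb y}_2$, then $\mb v$. The performance is described by
\begin{align}
a(\mb Q,\mb P,\mb B)&:=\log|\mb S_2|+\log\frac{|\mb S_1+\mb P+\mb F_2^*(\mb I-\mb B)\mb F_2|}{|\mb S_2+\mb P|},\label{eq:a}\\
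b(\mb Q,\mb B)&:=\log|\mb S_1|+\log|\mb B|.\notag
\end{align}
Here $a$ is the rate delivered, and $a-b$ is the load on the D2D link whenever the relay sees $\mb u$ at least as well as the destination does. The scheme of \cite{KD} corresponds to $\mb P=\mb 0$.

\begin{prop}\label{prop:ach}
Time sharing among these schemes achieves every rate below
\begin{align}
\RH:=\min_{0\le\lambda\le1}\ \sup_{\mb Q,\mb P,\mb B}\big\{(1-\lambda)a+\lambda(b+\bar R)\big\},\label{eq:hyb}
\end{align}
and no rate above it.
\end{prop}
The proof is in Appendix~\ref{ap:ach}. Our main result is stated in terms of the constant
\begin{align}
\kappa:=\sup_{0<\lambda<1,\ 0<\theta<1}\Big\{\log\big(1-\theta+\theta e^{H_b(\lambda)}\big)+\lambda\log(1-\theta)\Big\},\label{eq:kappa}
\end{align}
whose numerical value is about $0.2135$ bits.

\begin{thm}\label{th:gap}
For all $M,N_1,N_2$, all $\mb H_1,\mb H_2$ and all $\bar R$,
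\begin{align*}
\RH\le\bar C\le\RH+\kappa\min(M,N_1,N_2),
\end{align*}
and $\kappa<0.22$ bits. In particular, if either user has a single antenna, then $\RH$ is within $0.22$ bits/s/Hz of capacity.
\end{thm}

\begin{remark}
The scheme of \cite{KD} has no uniform gap below one bit. Take $M=N_1=N_2=1$, $h_1=0$, $|h_2|^2=\rho$ and $\bar R=\log(1+\rho)$. Then $\bar C=\log(1+\rho)$, while that scheme achieves $\log\frac{(1+\rho)^2}{1+2\rho}$. The difference tends to one bit as $\rho\to\infty$.
\end{remark}

\subsection{Upper Bound}\label{sec:upper}
For an $N_2\times M$ matrix $\mb L$, define
\begin{align}
\tilde a(\mb Q,\mb L,\mb B):=\log|\mb S_2|+\log\frac{|\mb S_1+\mb K^*\mb K|}{|\mb S_2+\mb L^*\mb L|},\qquad
\mb K:=(\mb I-\mb B)^{1/2}\mb F_2+\mb B^{1/2}\mb L.\label{eq:atilde}
\end{align}

\begin{thm}\label{th:ub}
The capacity satisfies
\begin{align*}
\bar C\le\RU:=\sup_{\substack{\mb Q,\mb L,\mb B\\ \rank(\mb I-\mb B)\le n}}\min\big\{\tilde a(\mb Q,\mb L,\mb B),\ b(\mb Q,\mb B)+\bar R\big\}.
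\end{align*}
\end{thm}
The proof is in Appendix~\ref{ap:ub}. The matrix $\mb B$ measures how much the relay's message reveals about the relay's own noise. If it reveals much, link capacity is wasted and $b$ is small. If it reveals little, the two users' noises can be coupled tightly, which limits the gain from pooling their outputs and makes $\tilde a$ small.

\subsection{Proof of Theorem~\ref{th:gap}}\label{sec:outline}
With $\mb P=\mb L^*\mb L$, the expressions \eqref{eq:a} and \eqref{eq:atilde} differ only through cross terms between $\mb F_2$ and $\mb L$. We remove these terms one row at a time, using the following two lemmas. They are proved in Appendices~\ref{ap:row} and~\ref{ap:const}.

\begin{lem}\label{lem:row}
Let $\mb A_1,\mb A_2\succ\mb 0$, $\mb f\mb f^*\preceq\mb A_2$ and $0\le\lambda\le1$. For a vector $\bl$ and $0<\beta\le1$, put $\mb k=\sqrt{1-\beta}\,\mb f+\sqrt\beta\,\bl$ and
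\begin{align*}
J(\bl,\beta):=(1-\lambda)\log\frac{1+\mb k^*\mb A_1^{-1}\mb k}{1+\bl^*\mb A_2^{-1}\bl}+\lambda\log\beta .
\end{align*}
Call $(\bl,\beta)$ \emph{pure} if $\beta=1$ or $\bl=\mb 0$. Then $\sup J\le\kappa+\sup_{\mathrm{pure}}J$.
\end{lem}

\begin{lem}\label{lem:const}
$\kappa<0.152$ nats, which is less than $0.22$ bits.
\end{lem}

By Proposition~\ref{prop:ach} and Theorem~\ref{th:ub}, it suffices to show that $\RU\le\RH+\kappa n$. Let $\lambda$ attain the minimum in \eqref{eq:hyb}, and take any $(\mb Q,\mb L,\mb B)$ with $\rank(\mb I-\mb B)\le n$. A unitary rotation of the relay's output leaves $\RH$ unchanged, so we may assume $\mb B=\diag(\beta_j)$. Let $\mb f_j^*$, $\bl_j^*$, $\mb k_j^*$ be the rows of $\mb F_2$, $\mb L$, $\mb K$. Consider
\begin{align*}
\mathcal L:=(1-\lambda)\tilde a+\lambda(b+\bar R)\ \ge\ \min\{\tilde a,\ b+\bar R\}.
\end{align*}
If all rows except the $j$th are held fixed, the matrix determinant lemma shows that $\mathcal L$ equals a constant plus $J(\bl_j,\beta_j)$, with
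\begin{align*}
\mb f=\mb f_j,\qquad\mb A_1=\mb S_1+\sum_{i\ne j}\mb k_i\mb k_i^*,\qquad\mb A_2=\mb S_2+\sum_{i\ne j}\bl_i\bl_i^*\succeq\mb f_j\mb f_j^* .
\end{align*}
By Lemma~\ref{lem:row}, for any $\epsilon>0$ we can replace $(\bl_j,\beta_j)$ by a pure pair and lower $\mathcal L$ by at most $\kappa+\epsilon$. At most $n$ rows have $\beta_j<1$, so after at most $n$ replacements every row is pure.

A pure row satisfies $\mb k_j\mb k_j^*=(1-\beta_j)\mb f_j\mb f_j^*+\bl_j\bl_j^*$. The final matrices therefore satisfy $\tilde a(\mb Q,\mb L,\mb B)=a(\mb Q,\mb L^*\mb L,\mb B)$, and the final value of $\mathcal L$ is at most $\RH$. Hence $\RU\le\RH+n(\kappa+\epsilon)$, and we let $\epsilon\to0$. \hfill$\square$

The next proposition, proved in Appendix~\ref{ap:sharp}, shows that this comparison is exact, and that the cut-set bound could not have been used in it. Part (ii) also follows from the scalar bound of \cite{WBO,EGN}.

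\begin{prop}\label{prop:sharp}
Over channels with $M=N_1=N_2=1$:
{\sf (i)} the supremum of $\RU-\RH$ is $\kappa$;
{\sf (ii)} the supremum of the difference between the cut-set bound and $\bar C$ is at least $\log\frac43$, which exceeds $0.41$ bits.
\end{prop}

\section{Cooperation with Short Inner Codes}\label{sec:short}
Since the gap in Theorem~\ref{th:gap} is small, it is natural to ask whether $\bar C=\RH$ always holds. It does not.

Suppose the two users have equally strong channels. A long code above the direct-link capacity can be decoded by neither of them, so the relay is left with compression. Now take a code of length $m$ whose log-size exceeds $m\bar C(0)$ by a multiple of $\sqrt m$. The relay decodes it with constant probability, and in those blocks the destination typically lacks order $\sqrt m$ nats. Forwarding the outcome supplies these nats and wastes only $O(1)$ nats per block.

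\begin{thm}\label{th:short}
{\sf (i)} If $\mb H_1^*\mb H_1=\mb H_2^*\mb H_2$, then $\RH\le\bar C(0)+\bar R/2$.

{\sf (ii)} If $M=N_1=N_2=1$ and $h_1=h_2\ne0$, then
\begin{align*}
\lim_{\bar R\downarrow0}\frac{\bar C(\bar R)-\bar C(0)}{\bar R}=1 .
\end{align*}

{\sf (iii)} There is a constant $\kappa_0>0$ such that, for all $M,N_1,N_2$,
\begin{align*}
\kappa_0\min(M,N_1,N_2)\le\sup_{\mb H_1,\mb H_2,\bar R}\big(\bar C-\RH\big)\le\kappa\min(M,N_1,N_2).
\end{align*}
\end{thm}
The proof is in Appendix~\ref{ap:short}. Part (iii) shows that the dependence on the antenna numbers in Theorem~\ref{th:gap} is the right one.

\section{Conclusion}
We showed that hybrid relaying is within $0.22\min(M,N_1,N_2)$ bits/s/Hz of the capacity of the MIMO downlink with an out-of-band relay, and that its worst-case gap has exactly this order. For single-antenna users, this replaces the $2$ bits/s/Hz of \cite{KD} and the $1$ bit/s/Hz of \cite{JK,AY}. The best constant for the hybrid scheme lies in $(0,\kappa]$ and remains open. By Proposition~\ref{prop:sharp}, lowering $\kappa$ requires a better scheme or a better converse already for the scalar channel.

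\appendices

\section{Proof of Proposition~\ref{prop:ach}}\label{ap:ach}
For an out-of-band link, \cite[Theorem~7]{CEG} gives the following. Let $\mb u\to\mb x\to(\mb y_1,\mb y_2)$ be a Markov chain meeting the power constraint, and let $\hat{\mb y}_2$ be generated from $\mb y_2$. If $I(\mb y_2;\hat{\mb y}_2|\mb u,\mb y_1)\le\bar R$, then every rate below
\begin{align*}
\min\big\{I(\mb u;\mb y_2)+I(\mb x;\mb y_1,\hat{\mb y}_2|\mb u),\ \ I(\mb x;\mb y_1)-I(\mb y_2;\hat{\mb y}_2|\mb u,\mb x,\mb y_1)+\bar R\big\}
\end{align*}
is achievable. For the variables of Section~\ref{sec:strategy}, we have $I(\mb y_2;\hat{\mb y}_2|\mb u,\mb x,\mb y_1)=-\log|\mb B|$ and
\begin{align*}
I(\mb u;\mb y_2)=\log\frac{|\mb S_2||\mb I+\mb P|}{|\mb S_2+\mb P|},\qquad
I(\mb x;\mb y_1,\hat{\mb y}_2|\mb u)=\log\frac{|\mb S_1+\mb P+\mb F_2^*(\mb I-\mb B)\mb F_2|}{|\mb I+\mb P|}.
\end{align*}
The two terms in the minimum are thus $a$ and $b+\bar R$. By the chain rule,
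\begin{align*}
a-b=I(\mb u;\mb y_2)-I(\mb u;\mb y_1)+I(\mb y_2;\hat{\mb y}_2|\mb u,\mb y_1).
\end{align*}
Call $(\mb Q,\mb P,\mb B)$ admissible if $I(\mb u;\mb y_2)\ge I(\mb u;\mb y_1)$. An admissible triple achieves rate $a$ with link load $a-b\ge0$. An inadmissible triple has $a\le I(\mb x;\mb y_1,\hat{\mb y}_2)=a(\mb Q,\mb 0,\mb B)$, and $(\mb Q,\mb 0,\mb B)$ is admissible. So only admissible triples matter, both operationally and in \eqref{eq:hyb}.

Let $R(c)$ be the supremum of the rates obtained by time sharing among admissible triples with average load at most $c$. Averaging gives $R(\bar R)\le\RH$. The function $R$ is concave and nondecreasing, with $R(0)=\bar C(0)$. Since $b\le\bar C(0)$, we also have $R(c)\le R(0)+c$. Hence $R$ has a supporting line at $\bar R$ with some slope $\lambda\in[0,1]$. Every admissible triple then satisfies
\begin{align*}
a\le R(a-b)\le R(\bar R)+\lambda(a-b-\bar R),
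\end{align*}
that is, $(1-\lambda)a+\lambda(b+\bar R)\le R(\bar R)$. Thus $\RH\le R(\bar R)$.

\section{Proof of Theorem~\ref{th:ub}}\label{ap:ub}
Fix a code of length $T$. Collect its inputs, outputs and noises into matrices $\mb X,\mb Y_i,\mb Z_i$ with $T$ columns, and let $W$ be everything received over the D2D link. Then $(\mb X,\mb Z_1)\to\mb Y_2\to W$ is a Markov chain, $\mb Z_1$ is independent of $(\mb X,W)$, and $I(\mb Y_2;W)\le T\bar R$. By Fano's inequality, it suffices to prove that $I(\mb X;\mb Y_1,W)\le T\RU$.

Write $\langle\mb U,\mb V\rangle:=\frac1T\E[\mb U\mb V^*]$ and take $\mb Q:=\langle\mb X,\mb X\rangle$. Call a random matrix standard if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

\subsection{Gaussianizing the Relay's Noise}
The next lemma is a matrix form of the sharpened Talagrand inequality in \cite{BWO}. Its proof uses the Knothe--Rosenblatt map.

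\begin{lem}\label{lem:gauss}
There is a standard $N_2\times T$ matrix $\mb G$, determined by $(\mb X,\mb Y_2,W)$ and independent of $(\mb X,W)$, such that $\mb D:=\langle\mb Z_2,\mb G\rangle$ and $\mb B:=\mb D\mb D^*$ satisfy
\begin{align*}
\mb 0\prec\mb B\preceq\mb I,\qquad T\log|\mb B|\ge-I(\mb Y_2;W|\mb X).
\end{align*}
\end{lem}
\begin{proof}
List the $2N_2T$ real coordinates of $\sqrt2\,\mb Z_2$ as $\xi_1,\xi_2,\dots$, one row after another. Let $\mathcal F_j:=(\mb X,W,\xi_1,\dots,\xi_{j-1})$. Since $I(\mb Z_2;\mb X,W)=I(\mb Y_2;W|\mb X)$ is finite, $\xi_j$ has a conditional density $p_j$ and a continuous conditional distribution function $P_j$ given $\mathcal F_j$. The variable $g_j:=\Phi^{-1}(P_j(\xi_j))$ is standard normal and independent of $\mathcal F_j$. Arrange the $g_j$ in the same order to form $\sqrt2\,\mb G$. Then $\mb G$ is standard and independent of $(\mb X,W)$.

We use $\E[g_j|\mathcal F_j]=0$ and $\E[g_j\mathbb I_{g_j>u}]=\varphi(u)$. By Fubini's theorem,
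\begin{align*}
\E[\xi_jg_j|\mathcal F_j]=\int\E[g_j\mathbb I_{\xi_j>x}|\mathcal F_j]\,dx=\int\varphi\big(\Phi^{-1}(P_j(x))\big)\,dx\ge\E\Big[\frac{\varphi(g_j)}{p_j(\xi_j)}\Big|\mathcal F_j\Big].
\end{align*}
Jensen's inequality now gives $\E[\xi_jg_j]\ge\exp\big(h(\xi_j|\mathcal F_j)-h(\xi_j)\big)=e^{-I(\xi_j;\mathcal F_j)}$.

Since $\E[\xi_ig_j]=0$ for $i<j$, the matrix $\mb D$ is lower triangular. The real part of $D_{ii}$ is the average of $\E[\xi_jg_j]$ over the $2T$ coordinates in row $i$. By the arithmetic-geometric mean inequality,
\begin{align*}
T\log|\mb B|=2T\sum_i\log|D_{ii}|\ge-\sum_jI(\xi_j;\mathcal F_j)=-I(\mb Z_2;\mb X,W).
\end{align*}
Finally, $\mb I-\mb B=\langle\mb Z_2-\mb D\mb G,\mb Z_2-\mb D\mb G\rangle\succeq\mb 0$.
\end{proof}

Since $\mb Y_1$ and $W$ are independent given $\mb X$,
\begin{align}
I(\mb X;\mb Y_1,W)\le I(\mb X;\mb Y_1)+I(\mb Y_2;W)-I(\mb Y_2;W|\mb X)\le T\big(b(\mb Q,\mb B)+\bar R\big).\label{eq:first}
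\end{align}

\subsection{Coupling the Two Noises}
Let $\mb\Gamma$ be an $N_1\times N_2$ matrix of spectral norm less than $1$, and let $\mb N$ be a fresh standard matrix. Define
\begin{align*}
\tilde{\mb Y}_1:=\mb H_1\mb X+\mb\Gamma\mb G+(\mb I-\mb\Gamma\mb\Gamma^*)^{1/2}\mb N .
\end{align*}
The noise here is standard and independent of $(\mb X,W)$. So $(\mb X,W,\tilde{\mb Y}_1)$ has the same law as $(\mb X,W,\mb Y_1)$, and
\begin{align*}
I(\mb X;\mb Y_1,W)&\le I(\mb X;\mb Y_2,W)+I(\mb X;\tilde{\mb Y}_1|\mb Y_2,W)\\
&\overset{\mathrm{(a)}}{\le}h(\mb Y_2)-h(\mb Z_2)+h(\tilde{\mb Y}_1|\mb Y_2)-h(\mb N)-T\log|\mb I-\mb\Gamma\mb\Gamma^*|\\
&\overset{\mathrm{(b)}}{\le}T\log\frac{|\mb\Sigma|}{|\mb I-\mb\Gamma\mb\Gamma^*|}.
\end{align*}
Step (a) holds because $\mb X\to\mb Y_2\to W$ is a Markov chain and $\mb G$ is determined by $(\mb X,\mb Y_2,W)$. Step (b) is the Gaussian maximum entropy bound, with the average second-moment matrix of $(\tilde{\mb Y}_1,\mb Y_2)$,
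\begin{align*}
\mb\Sigma=\begin{bmatrix}\mb F_1\mb F_1^*+\mb I&\mb F_1\mb F_2^*+\mb\Gamma\mb D^*\\ \mb F_2\mb F_1^*+\mb D\mb\Gamma^*&\mb F_2\mb F_2^*+\mb I\end{bmatrix}.
\end{align*}

Put $\mb E:=(\mb I-\mb B)^{1/2}$. Define $\tilde{\mb F}_1:=[\mb F_1\ \ \mb 0]$ and $\tilde{\mb F}_2:=\mb D^{-1}[\mb F_2\ \ \mb E]$, both with $M+N_2$ columns, and stack them to form $\tilde{\mb F}$. Let $\mb\Omega:=\big[\begin{smallmatrix}\mb I&\mb\Gamma\\ \mb\Gamma^*&\mb I\end{smallmatrix}\big]$. Congruence by $\diag(\mb I,\mb D^{-1})$ turns $\mb\Sigma$ into $\tilde{\mb F}\tilde{\mb F}^*+\mb\Omega$. Since $|\mb\Omega|=|\mb I-\mb\Gamma\mb\Gamma^*|$, we obtain
\begin{align}
\tfrac1TI(\mb X;\mb Y_1,W)\le\log|\mb B|+\log\big|\mb I+\tilde{\mb F}^*\mb\Omega^{-1}\tilde{\mb F}\big|.\label{eq:sato}
\end{align}

We now choose $\mb\Gamma$. Let $\tilde{\mb S}_i:=\mb I+\tilde{\mb F}_i^*\tilde{\mb F}_i$, so that
\begin{align*}
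\tilde{\mb S}_1=\diag(\mb S_1,\mb I),\qquad\tilde{\mb S}_2=\mb I+[\mb F_2\ \ \mb E]^*\mb B^{-1}[\mb F_2\ \ \mb E].
\end{align*}
Take any $\mb\Lambda$ with $\mb\Lambda\succ\tilde{\mb S}_1$ and $\mb\Lambda\succ\tilde{\mb S}_2$. The matrices $\mb C_i:=\tilde{\mb F}_i(\mb\Lambda-\mb I)^{-1/2}$ have norm less than $1$. Stack them to form $\mb C$, and set $\mb\Gamma:=\mb C_1\mb C_2^*$. Then
\begin{align*}
\mb\Omega-\mb C\mb C^*=\diag(\mb I-\mb C_1\mb C_1^*,\ \mb I-\mb C_2\mb C_2^*)\succ\mb 0 .
\end{align*}
Hence $\mb C^*\mb\Omega^{-1}\mb C\preceq\mb I$, and so $\mb I+\tilde{\mb F}^*\mb\Omega^{-1}\tilde{\mb F}\preceq\mb\Lambda$.

Let $\mu_j$ be the eigenvalues of $\tilde{\mb S}_2^{-1}\tilde{\mb S}_1$. A congruence takes $(\tilde{\mb S}_1,\tilde{\mb S}_2)$ to $(\diag(\mu_j),\mb I)$, and in that basis we let $\mb\Lambda$ decrease to $\diag(\max(\mu_j,1))$. Since $|\mb B||\tilde{\mb S}_2|=|\mb B+\mb F_2\mb F_2^*+\mb E^2|=|\mb S_2|$, inequality \eqref{eq:sato} gives
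\begin{align}
\tfrac1TI(\mb X;\mb Y_1,W)\le\log|\mb S_2|+\Xi(\mb B),\qquad\Xi(\mb B):=\sum_j\log\max(\mu_j,1).\label{eq:second}
\end{align}

\subsection{Evaluating the Bound}
By eigenvalue interlacing,
\begin{align}
\Xi(\mb B)=\max_{\mb V}\log\frac{|\mb V^*\tilde{\mb S}_1\mb V|}{|\mb V^*\tilde{\mb S}_2\mb V|},\label{eq:var}
\end{align}
where $\mb V$ ranges over matrices of full column rank with any number of columns, and the empty matrix gives $0$. The maximum is attained by the eigenvectors with $\mu_j>1$, together with any of those with $\mu_j=1$. Since $\tilde{\mb S}_1-\tilde{\mb S}_2\preceq\tilde{\mb F}_1^*\tilde{\mb F}_1$, at most $\min(M,N_1)$ of the $\mu_j$ exceed $1$. Likewise, at most $N_2$ of them are below $1$.

We first reduce the rank of $\mb I-\mb B$. Take a maximizer $\mb V$ with at most $\min(M,N_1)$ columns, and let $\mb\Pi$ be the orthogonal projection onto the range of its lower $N_2$-row block. Set $\mb B':=\mb I-\mb E\mb\Pi\mb E$. Then $\mb B\preceq\mb B'\preceq\mb I$ and $\rank(\mb I-\mb B')\le n$. By polar decomposition, $\mb E\mb\Pi=(\mb I-\mb B')^{1/2}\mb U$ with $\mb U$ unitary. The matrix $\mb V':=\diag(\mb I,\mb U)\mb V$ satisfies
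\begin{align*}
[\mb F_2\ \ (\mb I-\mb B')^{1/2}]\,\mb V'=[\mb F_2\ \ \mb E]\,\mb V .
\end{align*}
Passing from $(\mb B,\mb V)$ to $(\mb B',\mb V')$ thus preserves the numerator in \eqref{eq:var} and does not increase the denominator. So $\Xi(\mb B')\ge\Xi(\mb B)$, and also $|\mb B'|\ge|\mb B|$. Both \eqref{eq:first} and \eqref{eq:second} remain true with $\mb B'$, which we rename $\mb B$.

By the eigenvalue counts above, the $M$ largest $\mu_j$ are at least $1$ and the rest are at most $1$. So the maximum in \eqref{eq:var} is attained with exactly $M$ columns. The ratio is continuous and depends only on the range of $\mb V$. It therefore suffices to take the supremum over $\mb V=\big[\begin{smallmatrix}\mb I\\-\mb K\end{smallmatrix}\big]$. Every $\mb K$ can be written as $\mb E\mb F_2+\mb B^{1/2}\mb L$, and then $\mb B^{-1/2}(\mb F_2-\mb E\mb K)=\mb B^{1/2}\mb F_2-\mb E\mb L$. This gives $\mb V^*\tilde{\mb S}_1\mb V=\mb S_1+\mb K^*\mb K$ and
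\begin{align*}
\mb V^*\tilde{\mb S}_2\mb V=\mb I+\mb K^*\mb K+(\mb B^{1/2}\mb F_2-\mb E\mb L)^*(\mb B^{1/2}\mb F_2-\mb E\mb L)=\mb S_2+\mb L^*\mb L .
\end{align*}
Hence the right side of \eqref{eq:second} equals $\sup_{\mb L}\tilde a(\mb Q,\mb L,\mb B)$. Together with \eqref{eq:first}, this proves the theorem.

\section{Proof of Lemma~\ref{lem:row}}\label{ap:row}
The case $\lambda=1$ is trivial. For $\lambda=0$, we have $\mb k\mb k^*\preceq\mb f\mb f^*+\bl\bl^*$; this case is also covered by the argument below, with the conventions stated there. Define
\begin{align*}
s:=\mb f^*\mb A_1^{-1}\mb f,\qquad t:=\sup_{\bl}\frac{1+\bl^*\mb A_1^{-1}\bl}{1+\bl^*\mb A_2^{-1}\bl}\ge1 .
\end{align*}
Scaling $\bl$ shows that $\mb A_1^{-1}\preceq t\mb A_2^{-1}$. Since $\mb f^*\mb A_2^{-1}\mb f\le1$, it follows that $s\le t$. Write $J_0:=\sup_{\mathrm{pure}}J$. The pairs with $\beta=1$ give $J_0\ge(1-\lambda)\log t$.

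Fix $(\bl,\beta)$, and let $\gamma$ be the ratio inside the first logarithm of $J$. If $\gamma\le t$, then $J\le J_0$. So assume $\gamma>t$, and put $p^2:=\bl^*\mb A_2^{-1}\bl$ with $p\ge0$. By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
\gamma-1+\gamma p^2=\mb k^*\mb A_1^{-1}\mb k\le\big(\sqrt{(1-\beta)s}+p\sqrt{\beta t}\big)^2\le(\gamma-1+\gamma p^2)\Big(\frac{(1-\beta)s}{\gamma-1}+\frac{\beta t}{\gamma}\Big).
\end{align*}
Therefore
\begin{align}
(1-\beta)\frac{s}{\gamma-1}+\beta\frac t\gamma\ge1.\label{eq:key}
\end{align}
Since $t/\gamma<1$, this forces $\gamma<1+s$. Write $\gamma=t+(1+s-t)\theta$ with $0<\theta<1$. Solving \eqref{eq:key} for $\beta$ gives
\begin{align*}
\frac\beta\gamma\le\frac{1+s-\gamma}{t-(t-s)\gamma}=\frac{1-\theta}{t-(t-s)\theta}.
\end{align*}

Define
\begin{align*}
\omega(u):=\log(1-\theta+\theta e^u),\qquad z_1:=\log\frac{1+s}t>0,\qquad z_2:=\log\frac ts\ge0 .
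\end{align*}
Since $J=\log\gamma+\lambda\log(\beta/\gamma)$, we get
\begin{align}
J\le(1-\lambda)\log t+\Delta(\lambda),\qquad\Delta(\lambda):=\omega(z_1)+\lambda\big[\log(1-\theta)-\omega(-z_2)\big].\label{eq:Delta}
\end{align}
The function $\omega$ is convex, with $\omega(0)=0$ and $0\le\omega'\le1$. So $-\omega(-z_2)\le z_2\omega'(0)\le z_2\omega'(z_1)$. With $z(\lambda):=z_1+\lambda z_2$, this gives
\begin{align}
\Delta(\lambda)&\le\omega(z(\lambda))+\lambda\log(1-\theta)\notag\\
&\le\omega(H_b(\lambda))+\lambda\log(1-\theta)+\big(z(\lambda)-H_b(\lambda)\big)^+\notag\\
&\le\kappa+\big(z(\lambda)-H_b(\lambda)\big)^+.\label{eq:conv}
\end{align}

Let $\lambda_0:=s/(1+s)$. Suppose first that $\lambda\le\lambda_0$. The pure pair $(\mb 0,\lambda/\lambda_0)$, taken as the limit $\beta\downarrow0$ if $\lambda=0$, has value
\begin{align}
\log(1+s)-\lambda\log s-H_b(\lambda)=(1-\lambda)\log t+z(\lambda)-H_b(\lambda).\label{eq:cf}
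\end{align}
Hence $J_0\ge(1-\lambda)\log t+(z(\lambda)-H_b(\lambda))^+$, and \eqref{eq:Delta} and \eqref{eq:conv} give $J\le J_0+\kappa$.

Now suppose that $\lambda>\lambda_0$. The bracket in \eqref{eq:Delta} is negative, so $\Delta(\lambda)\le\Delta(\lambda_0)$. At $\lambda_0$ the left side of \eqref{eq:cf} vanishes, so $z(\lambda_0)\le H_b(\lambda_0)$. By \eqref{eq:conv}, $\Delta(\lambda_0)\le\kappa$, and again $J\le J_0+\kappa$.

\section{Proof of Lemma~\ref{lem:const}}\label{ap:const}
For $z,\lambda\ge0$, let
\begin{align*}
\Psi(z,\lambda):=\sup_{0<\theta<1}\big\{\log(1-\theta+\theta e^z)+\lambda\log(1-\theta)\big\}.
\end{align*}
Then $\kappa=\sup_\lambda\Psi(H_b(\lambda),\lambda)$. The function $\Psi$ is jointly convex, nondecreasing in $z$ and nonincreasing in $\lambda$. We have $\Psi(z,0)=z$. For $\lambda>0$ and $e^z>1+\lambda$, differentiating in $\theta$ gives
\begin{align*}
\Psi(z,\lambda)=z-\lambda\log(1-e^{-z})+\lambda\log\lambda-(1+\lambda)\log(1+\lambda).
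\end{align*}
This yields the following values.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$\lambda$&$0$&$0.16$&$0.24$&$0.39$\\\hline
$z$&$0.134$&$0.445$&$0.557$&$0.694$\\\hline
$\Psi(z,\lambda)$ is at most&$0.1340$&$0.1435$&$0.15196$&$0.1391$\\\hline
\end{tabular}
\end{center}
For every $p\in(0,1)$, we have $H_b(\lambda)\le-\lambda\log p-(1-\lambda)\log(1-p)$. Use $p=\frac18,\frac15,\frac27$ on $[0,0.16]$, $[0.16,0.24]$, $[0.24,0.39]$, respectively. At both ends of each interval, this linear bound is at most the tabulated $z$. So $H_b$ lies below the polygon through the tabulated points $(\lambda,z)$. By monotonicity and convexity, $\Psi(H_b(\lambda),\lambda)\le0.15196$ on $[0,0.39]$.

For $\lambda\ge0.39$, we have $\Psi(H_b(\lambda),\lambda)\le\Psi(0.694,0.39)$, since $H_b\le\log2<0.694$. Finally, $0.152/\log2<0.22$.

\section{Proof of Proposition~\ref{prop:sharp}}\label{ap:sharp}
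We use the notation of Appendix~\ref{ap:row} with $\mb A_i=S_i$, so that $\tilde a=\log S_1+\log\gamma$.

{\sf (i)} Section~\ref{sec:outline} shows that the supremum is at most $\kappa$. For the reverse inequality, fix $\lambda,\theta\in(0,1)$ and let $s_0:=1/(e^{H_b(\lambda)}-1)\ge1$. Take $Q=1$ and $|h_2|^2=s_0|h_1|^2$, and let $|h_1|\to\infty$. Then $s\to s_0$ and $t\to s_0$.

Set $\beta:=(s_0+\theta)(1-\theta)/s_0\in(0,1)$. In the limit, \eqref{eq:key} holds with equality at $\gamma=s_0+\theta$. Give $\ell$ the phase of $f$, and choose $p$ to make the Cauchy--Schwarz step tight for this $\gamma$. Then $\gamma\to s_0+\theta$, and
\begin{align*}
J\to(1-\lambda)\log s_0+\omega(H_b(\lambda))+\lambda\log(1-\theta).
\end{align*}
With $\bar R:=\tilde a-b>0$, we have $\RU\ge\tilde a=\log S_1+\lambda\bar R+J$.

For scalar channels, $a$ is monotone in $P$. So the supremum in \eqref{eq:hyb} is approached at $P=0$ or $P\to\infty$, and in both cases $Q=1$ is best. Hence $\RH\le\log S_1+\lambda\bar R+J_0$. The left side of \eqref{eq:cf} is the maximum of $(1-\lambda)\log(1+(1-\beta)s)+\lambda\log\beta$ over $\beta>0$, and at $s=s_0$ it equals $(1-\lambda)\log s_0$. So $J_0\to(1-\lambda)\log s_0$. The limiting gap is therefore at least the expression in \eqref{eq:kappa}, and $\lambda,\theta$ were arbitrary.

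{\sf (ii)} Take $h_1=h_2=h$ and $\bar R=\log2$. For every $Q$, we have $t=1$ and $s\le1$. If $\gamma>1$, then \eqref{eq:key} gives $\beta\le\gamma(2-\gamma)$. So $\min(\gamma,2\beta)\le\frac32$ in all cases, and $\bar C\le\log(1+|h|^2)+\log\frac32$. The cut-set bound equals $\log(1+2|h|^2)$. Letting $|h|\to\infty$ proves the claim.

\section{Proof of Theorem~\ref{th:short}}\label{ap:short}
{\sf (i)} Here $\mb S_1=\mb S_2$ and $\mb F_2(\mb S_2+\mb P)^{-1}\mb F_2^*\preceq\mb I$. So $a\le\log|\mb S_1|+\log|2\mb I-\mb B|$. Since $|2\mb I-\mb B||\mb B|\le1$, we get $a+b\le2\log|\mb S_1|$. Now take $\lambda=\frac12$ in \eqref{eq:hyb}.

{\sf (ii)} The function $\bar C(\cdot)$ is concave by time sharing. So the limit exists, and equals the supremum of the ratio over $\bar R>0$. It is at most $1$ by the cut-set bound. Put $\rho:=|h_1|^2$, $C_d:=\log(1+\rho)$ and $\sigma^2:=2\rho/(1+\rho)$, and fix a large $\tau>0$.

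\emph{The inner code.} Draw a codebook $\mathcal C$ of $K:=\lceil\exp(mC_d+\tau\sigma\sqrt m)\rceil$ words $X(j)\in\mathbb C^m$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Send $X(U)$ for a uniform index $U$, and let $Y_1,Y_2$ be the outputs. Define $\imath(x,y):=\log\frac{p(y|x)}{q(y)}$, where $q$ is the $\mathcal{CN}(\mb 0,(1+\rho)\mb I)$ density, and put $\imath_i:=\imath(X(U),Y_i)$.

Each $\imath_i$ is a sum of $m$ i.i.d.\ terms $C_d+|y_i|^2/(1+\rho)-|z_i|^2$, with mean $C_d$ and variance $\sigma^2$. The terms of the two users have correlation coefficient $r=\rho/(2+2\rho)<\frac12$. So the pair $(\imath_i-mC_d)/(\sigma\sqrt m)$, $i=1,2$, has bounded second moments and converges in law to standard normals $(g_1,g_2)$ with correlation $r$.

The relay sets $W$ to the smallest $j$ with $\imath(X(j),Y_2)>\log(Km)$, and sets $W=0$ if there is none. For $j\ne U$, we have $\E\,e^{\imath(X(j),Y_2)}=1$. By Markov's inequality and the union bound, some $j\ne U$ passes the test with probability at most $1/m$. Hence
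\begin{align}
H(W|U,\mathcal C)\le\log3+\tfrac1m\log K=O(1).\label{eq:waste}
\end{align}

\emph{The loss on the direct link.} Let
\begin{align*}
\Theta:=\frac1K\sum_je^{\imath(X(j),Y_1)}=\frac{p(Y_1|\mathcal C)}{q(Y_1)}.
\end{align*}
Then $I(U;Y_1|\mathcal C)=mC_d-\E\log\Theta$. Applying Jensen's inequality over the unsent codewords,
\begin{align}
\E\log\Theta\le\E\log\Big(1+\frac{e^{\imath_1}}K\Big)\le\log2+\E(\imath_1-\log K)^+=\sigma\sqrt m\,\big[\varphi(\tau)-\tau\bar\Phi(\tau)+o(1)\big],\label{eq:loss}
\end{align}
where $\bar\Phi:=1-\Phi$.

\emph{The load on the D2D link.} Let $c:=H(W|Y_1,\mathcal C)$ and $\mathcal E:=\{W=U\}$. The posterior probability of the sent index given $(Y_1,\mathcal C)$ is $e^{\imath_1}/(K\Theta)$. Conditioning also on $\mathcal E$ multiplies this by at most $1/\pi$, where $\pi:=\mathbb P(\mathcal E|Y_1,\mathcal C)$. Therefore
\begin{align*}
c\ge H(W|Y_1,\mathcal C,\mathbb I_{\mathcal E})\ge\E\big[\mathbb I_{\mathcal E}(\log K-\imath_1+\log\Theta+\log\pi)\big]\ge\E\big[\mathbb I_{\mathcal E}(\log K-\imath_1)\big]-2 .
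\end{align*}
The last step uses $\E[\pi\log\pi]\ge-1/e$ and $\E[\mathbb I_{\mathcal E}\log\Theta]\ge-\E[1/\Theta]=-1$. The event $\mathcal E$ differs from $\{\imath_2>\log(Km)\}$ with probability at most $1/m$. Since $\E[\mathbb I_{g_2>\tau}(\tau-g_1)]=\tau\bar\Phi(\tau)-r\varphi(\tau)$, we obtain
\begin{align}
c\ge\sigma\sqrt m\,\big[\tau\bar\Phi(\tau)-r\varphi(\tau)-o(1)\big].\label{eq:load}
\end{align}
The bracket is positive for large $\tau$ and $m$, because $\tau\bar\Phi(\tau)/\varphi(\tau)\to1$ as $\tau\to\infty$.

\emph{The outer code.} Treat each block as one use of a memoryless channel with input $U$. The relay conveys its sequence of $W$'s by Slepian--Wolf coding, and an outer code is decoded from $(Y_1,W)$. Time sharing over $\mathcal C$ gives average power $1$ and load $c$ per block; finitely many codebooks suffice, by Carath\'eodory's theorem. By \eqref{eq:waste}, the rate per block is
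\begin{align*}
I(U;Y_1,W|\mathcal C)=I(U;Y_1|\mathcal C)+c-H(W|U,\mathcal C)\ge mC_d-\E\log\Theta+c-O(1).
\end{align*}
Combining this with \eqref{eq:loss} and \eqref{eq:load},
\begin{align*}
\liminf_{m\to\infty}\frac{\bar C(c/m)-\bar C(0)}{c/m}\ge1-\frac{\varphi(\tau)-\tau\bar\Phi(\tau)}{\tau\bar\Phi(\tau)-r\varphi(\tau)}.
\end{align*}
The right side tends to $1$ as $\tau\to\infty$, which proves (ii).

{\sf (iii)} The upper bound is Theorem~\ref{th:gap}. For the lower bound, apply (ii) with $h_1=h_2=1$. It gives $R_0>0$ such that this scalar channel has capacity at least $\log2+\frac34R_0$ at link capacity $R_0$.

Now let $\mb H_1$ and $\mb H_2$ both be $\sqrt n\,\mb I_n$, padded with zeros, and let $\bar R=nR_0$. Running the scalar scheme on each of the $n$ coordinates with power $1/n$ gives $\bar C\ge n(\log2+\frac34R_0)$. By (i), $\RH\le n(\log2+\frac12R_0)$. So we may take $\kappa_0=R_0/4$.

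\end{document}
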